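# Exact holographic duality for minimal model CFTs with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karch, Luo and Sun proposed that the Ising BCFT is dual to pure AdS$_3$ gravity with end-of-the-world branes, and matched leading terms on the disk and the cylinder. We prove an exact version for every unitary minimal model, every bordered Riemann surface and all Cardy boundary conditions, with bulk amplitudes defined by the rational Virasoro TQFT. We first show that different boundary conditions cannot be represented by different branes. We label them instead by Wilson lines along the edges of one connected brane. The sum over handlebodies then converges to the BCFT partition function as the genus of the brane grows. Almost every single handlebody gives the same answer, and wormhole amplitudes factorize. For the Ising and tricritical Ising models we also evaluate the sum in closed form at finite brane genus.

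## 1 Introduction

Pure AdS$_3$ gravity with $c<1$ is a rare setting in which a sum over geometries can be carried out. Castro et al. [2] found that the sum over solid tori gives the partition function of a single CFT at $c=1/2$ and $c=7/10$, but not for general minimal models. The Ising result holds at all genera [3]. Romaidis and Runkel [4] extended it to correlators on closed surfaces, provided that the mapping class group representation is irreducible and has finite image.

Beyond these cases one expects an ensemble. Dymarsky and Shapere [5] and Barbar [6] argued that a TQFT summed over all topologies averages over all CFTs with the given chiral data. Their derivation passes through surfaces of very large genus and assumes that the modular invariants there are spanned by physical ones; see also [7].

Less is known for surfaces with boundary. Karch, Luo and Sun [1] introduced one brane for each Cardy state and fixed its tension by the boundary entropy. They matched the leading high- and low-temperature terms on the cylinder, and appealed to Virasoro symmetry for the rest. Other topologies were left open, and for general minimal models their discussion was conditional on a closed-surface duality. Later work on branes in Virasoro TQFT [9, 10] concerns ensembles of irrational BCFTs.

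In this paper we obtain a duality with a single BCFT for all unitary minimal models and all bordered surfaces. As in [2, 3], the TQFT amplitude of a given topology is taken as the definition of the strongly coupled bulk theory. We do not derive it from an integral over metrics. Given that definition, the results are theorems. We borrow from [5] the idea of going to large genus, but we put the handles on the brane. We assume neither irreducibility, nor finiteness, nor any classification of modular invariants. The proof rests instead on a bound for the entropy produced by adding a handle.

Section 2 fixes the dictionary. Section 3 exhibits an obstruction to the proposal of [1] and solves the corrected Ising model. Section 4 contains the main result, Theorem 3. The longer proofs are in the appendices.

## 2 Brief review of relevant concepts

### 2.1 Review of the Virasoro TQFT

The representations of a unitary minimal model form a unitary modular category [13]. Its TQFT $Z$ assigns to a closed oriented surface $F$ the Hilbert space $V(F)$ of conformal blocks. To a compact oriented 3-manifold $M$ it assigns a vector $|M\rangle\in V(\partial M)$. We denote the identity primary by $0$ and the quantum dimensions by $d_a\ge1$, and set $D^2=\sum_a d_a^2$, so that $S_{0a}=d_a/D$.

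We use the following facts [14], which hold for every unitary modular category.

1. Inner products are computed by gluing. One has $Z(S^3)=1/D$, $Z(S^2\times S^1)=1$ and $Z(M\#M')=D\,Z(M)Z(M')$. A handlebody of genus $G$ therefore has $\langle M|M\rangle=D^{G-1}$. Wilson networks inside it span $V(\partial M)$.
2. An amplitude vanishes if some embedded sphere is crossed by exactly one line, with label $i\neq0$.
3. Cutting along a simple closed curve $\alpha$ decomposes $V(F)$ according to the flux $i$ through $\alpha$, with projectors $\Pi_i(\alpha)$. A Wilson loop acts as $W_a(\alpha)=\sum_i (S_{ai}/S_{0i})\Pi_i(\alpha)$. The projector $\Pi_0(\alpha)$ is proportional to the cobordism that compresses $\alpha$ along a disk, followed by its mirror image.
4. A network $L\subset F\times[0,1]$ defines an operator $O_L$, and its mirror image defines $O_L^\dagger$. Networks over disjoint subsurfaces commute. Mapping classes act by projective unitaries, with $U_fO_LU_f^\dagger=O_{f(L)}$.
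5. A connected surface $Q$ with boundary fluxes $i_1,\dots,i_n$ has $\sum_x S_{0x}^{\chi(Q)}S_{xi_1}\cdots S_{xi_n}$ blocks, where $\chi$ is the Euler characteristic.

The framing anomaly contributes only overall phases, independent of the inserted networks.

### 2.2 Review of BCFT

Let $\Sigma$ be a compact oriented surface with $b$ boundary circles and no closed component. It may be disconnected. Its Schottky double $\widehat\Sigma$ bounds $H=\Sigma\times[0,1]$, a union of handlebodies. A network $L\subset H$ gives a vector $|L\rangle\in V(\widehat\Sigma)$, and the empty network has $\langle\emptyset|\emptyset\rangle=D^{-\chi(\Sigma)}$.

Choose Cardy labels $\mathbf a=(a_1,\dots,a_b)$, and let $W_{\mathbf a}=\prod_jW_{a_j}(\partial_j\Sigma)$ act on $V(\widehat\Sigma)$. Felder, Fröhlich, Fuchs and Schweigert [11] showed that the partition function of the diagonal BCFT is the conformal block

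$$Z_{\mathbf a}(\Sigma)=D^{-\chi(\Sigma)/2}\,W_{\mathbf a}|\emptyset\rangle . \tag{2.1}$$

The prefactor is an Euler counterterm. We choose it so that the disk gives $e^{g_a}$, where $g_a=\log(d_a/\sqrt D)$ is the boundary entropy.

On a cylinder with circumference-to-length ratio $\delta$, put $q=e^{-\pi\delta}$ and $\tilde q=e^{-4\pi/\delta}$. Then (2.1) is Cardy's formula

$$Z_{ab}=\sum_xN_{ab}^x\,\chi_x(q)=\sum_i\frac{S_{ai}S_{bi}}{S_{0i}}\,\chi_i(\tilde q). \tag{2.2}$$

### 2.3 Review of AdS/BCFT

The bulk $M$ has boundary $F=\Sigma\cup Q$, where $Q$ is the brane [8]. In the TQFT description [9, 10], the brane glues the two chiralities together. The amplitude is then that of one chiral theory on the double,

$$A(M)=Z(M\cup_Q\overline M)\in V(\widehat\Sigma).$$

The tension $T$ enters through a factor $\gamma^{\chi(Q)}$, with $\log\gamma=\frac c6\operatorname{arctanh}T$ in AdS units. We adopt this rule at $c<1$. We also place a Wilson line $a_j$ along the $j$-th circle where the brane meets $\Sigma$, so that

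$$Z^{\rm grav}_{\mathbf a}(M)=\gamma^{\chi(Q)}\,W_{\mathbf a}A(M). \tag{2.3}$$

Gluing $\overline H$ to $M\cup_Q\overline M$ produces the full double of $M$. Hence

$$\langle L|A(M)\rangle=\langle M|O_L^\dagger|M\rangle\qquad\text{for all }L\subset\Sigma\times[0,1]. \tag{2.4}$$

This determines $A(M)$, and we use it to fix the phase. We split off a constant that depends on neither the moduli nor the labels:

$$Z^{\rm grav}_{\mathbf a}(M)=\mathcal N\,\widehat Z_{\mathbf a}(M),\qquad \mathcal N=\gamma^{\chi(Q)}D^{3\chi(\Sigma)/2}\langle M|M\rangle . \tag{2.5}$$

For a handlebody, $\mathcal N=D^{\chi(\Sigma)}(\gamma/\sqrt D)^{\chi(Q)}$.

The geometries to be summed are the manifolds $M_f$ obtained by changing the identification $\partial M\cong F$ by a mapping class $f$. Thus $|M_f\rangle=U_f|M\rangle$ up to a phase. We write $\mathbb E$ for the Haar average over the closure of $\{U_f\}$ in the projective unitary group. If this group is finite, $\mathbb E$ is the normalized finite sum of [2, 3]. In general it is the limit of the average over long lazy random walks in the mapping class group, as in the study of random Heegaard splittings [15].

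The wedge $M=\Sigma\times[0,1]$ reproduces (2.1) by construction. It is only one geometry among infinitely many, and our question is what the sum gives.

## 3 Duality for the Ising BCFT

The first two subsections apply to any unitary minimal model.

### 3.1 Disk and cylinder

For a half-ball with a disk brane, the Wilson line is contractible and (2.3) gives $\gamma d_a$. At $\gamma=D^{-1/2}$ this is $e^{g_a}$. A disk brane carrying the line $a$ therefore imitates a brane of tension $\tanh(6g_a/c)$, which is the value found in [1].

Now let $\Sigma$ be a cylinder with core curve $\alpha$, and put $P_i=\langle M|\Pi_i(\alpha)|M\rangle$. The characters $\chi_x(q)$ correspond to the orthonormal basis given by a loop $x$ along $\alpha$. By (2.4), $A(M)=\sum_{x,i}(S_{xi}/S_{0i})P_i\,\chi_x(q)$. The operator $W_a$ multiplies $\chi_i(\tilde q)$ by $S_{ai}/S_{0i}$, so

$$Z^{\rm grav}_{ab}(M)=\gamma^{\chi(Q)}\sum_iP_i\,\frac{S_{ai}S_{bi}}{S_{0i}^3}\,\chi_i(\tilde q). \tag{3.1}$$

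The two saddles of [1] are special cases.

- Thermal AdS has an annular brane and $P_i=S_{0i}^2$. Without Wilson lines it gives $\chi_0(q)$.
- The BTZ geometry is a ball with two disk branes, and $P_i=\delta_{i0}/D$. At $\gamma=D^{-1/2}$ it gives $e^{g_a+g_b}\chi_0(\tilde q)$.

These are the semiclassical answers dressed with boundary gravitons.

### 3.2 An obstruction to distinct branes

Every unitary minimal model has a simple current $J$ of order two, which is $\psi$ for Ising. Call $i$ even or odd according to the sign in $S_{Ji}=\pm S_{0i}$. Parity is multiplicative under fusion, and odd primaries exist because $S$ is invertible.

**Proposition 1.** *Suppose that the two ends of the cylinder lie on different components of the brane. Then, for every $M$ and all tensions, the amplitude contains $\chi_i(\tilde q)$ only for even $i$. No weighted sum of such amplitudes equals $Z_{0J}$.*

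*Proof.* The curve $\alpha$ separates its component of $\partial M$. One side is a one-holed surface of some genus $h$, so the flux through $\alpha$ must occur in $(\bigoplus_x x\otimes\bar x)^{\otimes h}$. It is therefore even, and $P_i=0$ for odd $i$. Unequal tensions change only the prefactor of (3.1). On the other hand, $Z_{0J}=\sum_iS_{Ji}\chi_i(\tilde q)$ contains every $i$, and the characters are linearly independent. ∎

In [1], different boundary conditions always end on different branes. With the amplitudes of section 2.3, that model therefore misses the last term of

$$Z_{0\psi}=\tfrac12\chi_0(\tilde q)+\tfrac12\chi_\psi(\tilde q)-\tfrac1{\sqrt2}\chi_\sigma(\tilde q),$$

whichever topologies are included. The leading high-temperature term does not detect this. One brane must be able to join different boundary conditions, which is why we put the labels on Wilson lines.

### 3.3 The full quantum partition function

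**Proposition 2.** *Let $F$ be connected, and let the brane have components $Q_1,\dots,Q_m$. If the mapping class group acts irreducibly on $V(F)$, then*

$$\mathbb E\,\widehat Z_{\mathbf a}(M_f)=\frac{\sum_{x_1,\dots,x_m}\prod_l d_{x_l}^{\chi(Q_l)}\;Z_{\mathbf a\otimes\mathbf x}(\Sigma)}{\sum_y d_y^{\chi(F)}} \tag{3.2}$$

*for any $M$ with $|M\rangle\ne0$. Here $\mathbf a\otimes\mathbf x$ means that the label of each circle on $Q_l$ is fused with $x_l$, and $Z$ is extended additively.*

The proof is in appendix A.

For Ising the representation is irreducible and has finite image at every genus [3, 4], so (3.2) is a finite sum over geometries. Take a connected brane $Q_h$ of genus $h$. Fusing every boundary with $\psi$ is the global spin flip, so $Z_{\mathbf a\otimes\psi}=Z_{\mathbf a}$. Hence

$$Y_h\equiv\big(2+2^{\chi(F)/2}\big)\,\mathbb E\,\widehat Z_{\mathbf a}=2Z_{\mathbf a}(\Sigma)+2^{\chi(Q_h)/2}Z_{\mathbf a\otimes\sigma}(\Sigma). \tag{3.3}$$

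It follows that $\mathbb E\widehat Z_{\mathbf a}=Z_{\mathbf a}(\Sigma)+O(2^{-h})$. Two consecutive genera even give an exact identity, valid for every $\Sigma$, $\mathbf a$ and $h$:

$$Z_{\mathbf a}(\Sigma)=Y_{h+1}-\tfrac12Y_h . \tag{3.4}$$

## 4 General Virasoro minimal models

For $c\ge4/5$, formula (3.2) already fails for the sum over solid tori with an annular brane. To see this, let $\rho$ be the average of the vacuum projector on the torus, and let $r$ be the number of primaries. Since averaging is an orthogonal projection, $\mathbb E P_0=\langle0|\rho|0\rangle=\operatorname{Tr}\rho^2$. Formula (3.2) would give $\mathbb EP_0=1/r$, and hence $\rho=\mathbb 1/r$. But the $D$-type modular invariant matrix $\mathcal Z$ [21] satisfies $\operatorname{Tr}\rho\mathcal Z=\mathcal Z_{00}=1$, while $\operatorname{Tr}\mathcal Z<r$.

The large-genus limit nevertheless survives, and in a stronger form.

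### 4.1 Branes of large genus

From now on the brane is a connected surface $Q_h$ of genus $h$. The surface $F$ then has genus $G=h+k$, where $2k=b-\chi(\Sigma)$.

**Theorem 3.** *Fix any unitary modular category, in particular any unitary minimal model. Fix $\Sigma$ and $\mathbf a$ as in section 2.2.*

*(a) If $M$ is a handlebody with boundary $\Sigma\cup Q_h$, then*

$$\lim_{h\to\infty}\mathbb E\,\big\|\widehat Z_{\mathbf a}(M_f)-Z_{\mathbf a}(\Sigma)\big\|^2=0 . \tag{4.1}$$

*In particular, $\mathbb E\widehat Z_{\mathbf a}(M_f)\to Z_{\mathbf a}(\Sigma)$.*

*(b) Let $M$ be any compact connected oriented 3-manifold with connected boundary and $|M\rangle\neq0$. Let $M^{(j)}$ be $M$ with $j$ one-handles attached, and identify its boundary with $\Sigma\cup Q_h$ for the appropriate $h$. There is a constant $K$, independent of $M$, such that for all $N\ge\max(4k,1)$,*

$$\frac1N\sum_{j=N}^{2N-1}\big\|\mathbb E\widehat Z_{\mathbf a}(M^{(j)}_f)-Z_{\mathbf a}(\Sigma)\big\|^2\le\frac KN, \tag{4.2}$$

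$$\frac1N\sum_{j=N}^{2N-1}\mathbb E\big\|\widehat Z_{\mathbf a}(M^{(j)}_f)-Z_{\mathbf a}(\Sigma)\big\|^2\le\frac K{\sqrt N}. \tag{4.3}$$

The norm is that of the fixed finite-dimensional space $V(\widehat\Sigma)$. Convergence is therefore uniform on compact sets of moduli. By (4.1), the fraction of handlebodies that miss the BCFT answer by any fixed amount tends to zero. Any probability weights with bounded density relative to $\mathbb E$ thus give the same limit. Part (b) shows that the answer is not special to handlebodies.

The proof is in appendix B. Its starting point is that, by (2.4), $A(M)$ encodes the reduced density matrix of $|M\rangle$ on $\Sigma$. The BCFT partition function corresponds to the infinite-temperature state, and the theorem says that a large brane acts as a heat bath. This resembles canonical typicality [18]. The usual argument does not apply, however, because the $U_f$ may act reducibly or generate a finite group.

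### 4.2 Sum over brane genus, factorization and correlators

The large-genus limit arises by itself once $h$ is summed over. Let $\mathcal N_h$ be the constant (2.5) for a handlebody.

**Corollary 4.** *For $\gamma\le\sqrt D$, the sum over handlebodies and brane genera satisfies*

$$\lim_{N\to\infty}\frac{\sum_{h\le N}\mathbb E\,Z^{\rm grav}_{\mathbf a}(M_f)}{\sum_{h\le N}\mathcal N_h}=Z_{\mathbf a}(\Sigma). \tag{4.4}$$

*Proof.* The weights $\mathcal N_h=D^{\chi(\Sigma)}(\sqrt D/\gamma)^{2h+b-2}$ are nondecreasing in $h$. Each fixed $h$ therefore has a vanishing share of the total, and Theorem 3(a) applies. ∎

All tensions considered in [1] lie in this range, since $d_a/\sqrt D\le\sqrt D$. We have given each genus unit mass before including the tension. The proof works for any other positive weights under which each fixed genus has a vanishing share.

If $\Sigma=\Sigma_1\sqcup\Sigma_2$, every geometry in the sum is a wormhole joining the two components. The limit (2.1) is nevertheless the product $Z_{\mathbf a_1}(\Sigma_1)Z_{\mathbf a_2}(\Sigma_2)$. The normalized amplitudes factorize, and no ensemble remains.

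Field insertions, topological interfaces and non-diagonal models require no new estimate. Their correlators are given by networks in $H$ that may end on $\widehat\Sigma$ [12]. Such a network can be pushed off a spine of $H$ into a collar of $\widehat\Sigma$, where it defines a fixed linear map on $V(\widehat\Sigma)$. Replacing $W_{\mathbf a}$ by this map in (2.1) and (2.3) gives Theorem 3 for that correlator. A non-diagonal model is thus selected by data at the asymptotic boundary. The undecorated bulk selects the diagonal one.

### 4.3 An example: the tricritical Ising model

At $c=7/10$ the closed formula (3.2) holds at every genus. The category is the product of the Fibonacci category $\{0,\epsilon'\}$ and the Ising-type category $\{0,\epsilon'',\sigma'\}$, so $V(F)=V_1\otimes V_2$.

Both factors are irreducible. For $V_2$ this is Theorem 4.6 of [4]. Up to complex conjugation, $V_1$ is a tensor factor of the $SU(2)_3$ representation, which is irreducible by Roberts [16].

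We now use an observation from [16]. The weights $0,\frac1{10},\frac35,\frac32,\frac3{80},\frac7{16}$ are distinct modulo one, so every $\Pi_i(\alpha)$ is a polynomial in the Dehn twist about $\alpha$. The algebra generated by the $U_f$ therefore contains the Dehn twists of each factor separately. It is thus all of $\operatorname{End}V_1\otimes\operatorname{End}V_2$, and Proposition 2 applies.

For a connected brane, the labels $x=0,\epsilon''$ in (3.2) each contribute $Z_{\mathbf a}$. All other labels have $d_x\ge\sqrt2$. Hence $\mathbb E\widehat Z_{\mathbf a}=Z_{\mathbf a}(\Sigma)+O(2^{-h})$, as for Ising.

## 5 Discussion

The duality proposed in [1] becomes exact once boundary conditions are carried by Wilson lines and the brane is allowed to have handles. It then holds on all bordered surfaces and for all unitary minimal models. This includes the models whose closed-surface handlebody sum is not the partition function of one CFT.

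Several questions remain. For $c\ge4/5$ we have a rate of convergence only after averaging over a window of genera, although the solvable cases suggest exponential convergence. For these models we have also not treated several branes of large genus. At $c=1/2$ and $7/10$, equation (3.2) shows that each such brane averages independently over the spin flip of its own boundaries, so the restriction to a connected brane matters. Finally, our entropy bound uses the finiteness of $D$, and it does not apply to the irrational Virasoro TQFT.

## A Proof of equation (3.2)

By Schur's lemma, the average of $|M_f\rangle\langle M_f|/\langle M|M\rangle$ is $\mathbb 1/\dim V(F)$. We therefore need $\operatorname{Tr}O_L^\dagger$, which is the amplitude of $F\times S^1$ with the mirror network inserted over $\Sigma$.

Cut this manifold along the tori $\partial\Sigma\times S^1$. In the flux basis, the state of $Q_l\times S^1$ has components given by the Verlinde formula, fact 5. The vector $\sum_iS_{xi}|i\rangle$ is the state of the solid torus $\partial_j\Sigma\times B^2$ with a line $x$ along its core. So $Q_l\times S^1$ can be replaced by such solid tori, all labelled by one $x_l$ and summed with weight $S_{0x_l}^{\chi(Q_l)}$.

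The resulting manifold is $\partial(\Sigma\times B^2)=H\cup\overline H$, with the lines $x_l$ running along $\partial\Sigma$. Hence

$$\operatorname{Tr}O_L^\dagger=\sum_{\mathbf x}\prod_lS_{0x_l}^{\chi(Q_l)}\,\langle L|W_{\mathbf x}|\emptyset\rangle .$$

A possible anomaly phase is independent of $L$ and $\mathbf x$. It equals one because both sides are positive at $L=\emptyset$. Indeed, $\langle\emptyset|W_{\mathbf x}|\emptyset\rangle$ is a product over the components $\Sigma'$ of $\Sigma$. Each factor is $S_{0x}^{\chi(\Sigma')}$ if all circles of $\Sigma'$ carry the same label $x$, and zero otherwise.

Equations (2.1), (2.4) and (2.5) now give

$$\mathbb E\widehat Z_{\mathbf a}=\frac{D^{-\chi(\Sigma)}}{\dim V(F)}\sum_{\mathbf x}\prod_lS_{0x_l}^{\chi(Q_l)}Z_{\mathbf a\otimes\mathbf x}(\Sigma).$$

Insert $\dim V(F)=\sum_yS_{0y}^{\chi(F)}$ and $S_{0x}=d_x/D$. The powers of $D$ cancel because $\chi(F)=\chi(\Sigma)+\chi(Q)$. ∎

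## B Proof of Theorem 3

### B.1 Reduction to expectation values

For a linear combination $L$ of networks in $\Sigma\times[0,1]$, define

$$\tau(L)=\frac{\langle\emptyset|L\rangle}{\langle\emptyset|\emptyset\rangle},\qquad \langle O_L\rangle_M=\frac{\langle M|O_L|M\rangle}{\langle M|M\rangle}.$$

The functional $\tau$ is the analogue of the Yang–Mills measure on skein algebras [17]. With all labels trivial, equations (2.1), (2.4) and (2.5) give

$$\big\langle \widehat Z_{\mathbf 0}(M)-Z_{\mathbf 0}(\Sigma)\,\big|\,L\big\rangle=D^{-3\chi(\Sigma)/2}\big(\langle O_L\rangle_M-\tau(L)\big). \tag{B.1}$$

Finitely many $|L\rangle$ span $V(\widehat\Sigma)$, and $W_{\mathbf a}$ is a fixed linear map. It therefore suffices to control $\langle O_L\rangle_{M_f}-\tau(L)$ for one $L$ at a time. By taking real and imaginary parts, we may assume that $L$ equals its mirror image, so that $O_L$ is Hermitian.

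We may also assume that $\Sigma$ is connected with one boundary circle. To arrange this, attach $b-1$ bands inside $Q_h$ that join the boundary circles into one. The new surface has genus $k$. Each band multiplies both $\langle\emptyset|L\rangle$ and $\langle\emptyset|\emptyset\rangle$ by $D$, so $\tau(L)$ is unchanged.

If $k=0$, every network is a multiple of the empty one and (B.1) vanishes. We therefore take $k\geq1$.

Cutting along $\partial\Sigma$ writes $V(F)$ as $\bigoplus_iV(\Sigma;i)\otimes V(F\setminus\Sigma;\bar i)$, and $O_L$ acts on the first factors. Its norm is thus bounded independently of $F$. We rescale $L$ so that this bound is $1$.

Fix disjoint arcs $e_1,\dots,e_{2k}$ that cut $\Sigma$ into a disk.

**Lemma 5.** *Let $\Sigma$ be embedded in a closed surface. Let $\alpha_1,\dots,\alpha_{2k}$ be disjoint simple closed curves with $\alpha_j\cap\Sigma=e_j$, and put $\Pi=\prod_j\Pi_0(\alpha_j)$. Then $\Pi O_L\Pi=\tau(L)\Pi$.*

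*Proof.* Fuse the strands crossing each disk $e_j\times[0,1]$ into a single strand. Terms in which all these strands are trivial lie in a ball, so they are multiples of the empty network. Thus $L=t\,\emptyset+\sum L'$, where each $L'$ crosses some $e_j\times[0,1]$ exactly once, with a nontrivial label.

In $H\cup\overline H$ that disk doubles to a sphere. By fact 2, $\langle\emptyset|L'\rangle=0$, and so $t=\tau(L)$. In $\Pi_0(\alpha_j)O_{L'}\Pi_0(\alpha_j)$, the two projectors cap the annulus $\alpha_j\times[0,1]$ to a sphere that $L'$ crosses once. Hence $\Pi O_{L'}\Pi=0$. ∎

### B.2 The entropy bound

Let $F_G$ be the closed surface of genus $G$. Write $\mathcal E(X)=\mathbb E\,U_fXU_f^\dagger$ for the average, $s(\rho)=-\operatorname{Tr}\rho\log\rho$ for the entropy, and $s(\omega\|\rho)$ for the relative entropy.

For any density matrix $\omega$, the operator $\mathcal E\omega$ is invariant. So are its support projection and its logarithm on that support. It follows that the support of $\omega$ lies in that of $\mathcal E\omega$, and that $\operatorname{Tr}\omega\log\mathcal E\omega=\operatorname{Tr}\mathcal E\omega\log\mathcal E\omega$. This gives the known identity [19]

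$$s(\omega\,\|\,\mathcal E\omega)=s(\mathcal E\omega)-s(\omega)\ \ge0 . \tag{B.2}$$

Attaching $2k$ one-handles inside a disk of $F_G$ defines, after normalization, an isometry $\iota:V(F_G)\to V(F_{G+2k})$. Its image has zero flux through the new meridians. It intertwines networks that avoid the disk.

Any mapping class of $F_G$ can be made to fix the disk, and then extends over the new handles. Therefore

$$\mathcal E\big(\iota\,\mathcal E(X)\,\iota^\dagger\big)=\mathcal E(\iota X\iota^\dagger). \tag{B.3}$$

The next lemma is the central step. Bounding a lack of invariance by an entropy increment is familiar from random walks on groups [20].

**Lemma 6.** *Let $\rho$ be an invariant density matrix on $V(F_G)$, with $G\ge4k$. Put $\rho^+=\mathcal E(\iota\rho\iota^\dagger)$ and $n=\lfloor G/4k\rfloor$. Then*

$$\big|\operatorname{Tr}\rho\,O_L-\tau(L)\big|^2\le\frac8n\big(s(\rho^+)-s(\rho)\big). \tag{B.4}$$

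*Proof.* We place $2n$ disjoint copies of $\Sigma$ in $F_{G+2k}$. Half of them avoid the new handles, and the other half run through them.

*Step 1: the configuration.* Take a sphere with $n+1$ holes, and glue copies $\Sigma'_1,\dots,\Sigma'_n$ of $\Sigma$ into $n$ of them. Orient the arcs $e_j$. For each $j$ and each $m$ modulo $n$, join the end of $e_j$ in $\Sigma'_m$ to the start of $e_j$ in $\Sigma'_{m+1}$. Do this by an arc running through a new tube of its own, whose feet lie next to these two points.

There are $2kn$ tubes, so we obtain a one-holed surface $R$ of genus $3kn$. It contains disjoint simple closed curves $\alpha_1,\dots,\alpha_{2k}$, and $\alpha_j$ meets every $\Sigma'_m$ exactly in its arc $e_j$.

The belt circle of a tube used by $\alpha_j$ meets $\alpha_j$ once and misses the other curves. The $\alpha_j$ are therefore independent in homology modulo two, and their complement is connected. By the classification of surfaces, they are the meridians of $2k$ handles forming a one-holed subsurface of $R$.

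Embed $R$ in $F_{G+2k}$ so that these are the handles attached by $\iota$. Since $4kn\le G$, there is room outside $R$ for disjoint copies $\Sigma_1,\dots,\Sigma_n$ of $\Sigma$. Let $X_m$ and $X'_m$ be the operators given by $L$ on $\Sigma_m$ and $\Sigma'_m$. They are commuting Hermitian operators of norm at most one. Set

$$Y=\sum_{m=1}^n(X_m-X'_m),\qquad \omega=\iota\rho\iota^\dagger,\qquad \varepsilon=\operatorname{Tr}\rho\,O_L-\tau(L).$$

*Step 2: the mean of $Y$ in $\omega$.* Each $\Sigma_m$ avoids the new handles. In $F_G$ it is the image of $\Sigma$ under a mapping class, so invariance of $\rho$ gives $\operatorname{Tr}\omega X_m=\operatorname{Tr}\rho\,O_L$. Since $\omega=\Pi\omega\Pi$, Lemma 5 gives $\operatorname{Tr}\omega X'_m=\tau(L)$. Hence

$$\operatorname{Tr}\omega Y=n\varepsilon .$$

*Step 3: the fluctuations of $Y$ in $\rho^+$.* Each of the $2n$ copies has one boundary circle, so their complement is connected. Every permutation of the copies is therefore realized by a mapping class.

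As $\rho^+$ is invariant, we may average over independent exchanges $X_m\leftrightarrow X'_m$. Using $\cosh u\le e^{u^2/2}$, we obtain for real $t$

$$\operatorname{Tr}\rho^+e^{tY}=\operatorname{Tr}\Big[\rho^+\prod_m\cosh t(X_m-X'_m)\Big]\le e^{2nt^2}.$$

*Step 4: comparison.* Relative entropy does not increase when $Y$ is measured. Applying Jensen's inequality to the two resulting distributions gives

$$t\operatorname{Tr}\omega Y\le s(\omega\|\rho^+)+\log\operatorname{Tr}\rho^+e^{tY}.$$

By (B.2), and because $\iota$ is an isometry, $s(\omega\|\rho^+)=s(\rho^+)-s(\rho)$. Thus

$$tn\varepsilon-2nt^2\le s(\rho^+)-s(\rho).$$

Choosing $t=\varepsilon/4$ gives (B.4). ∎

### B.3 Convergence of the average

Let $\partial M$ have genus $G_0$. Let $\rho_j$ be the average of the normalized projector onto $|M^{(j)}\rangle$, and put $s_j=s(\rho_j)$. By (B.3), $\rho_j^+=\rho_{j+2k}$. The error

$$\varepsilon_j=\mathbb E\langle O_L\rangle_{M_f^{(j)}}-\tau(L)$$

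therefore obeys

$$\varepsilon_j^2\le\frac{8\,(s_{j+2k}-s_j)}{\lfloor(G_0+j)/4k\rfloor}. \tag{B.5}$$

For $G\geq1$, the Verlinde formula gives $\dim V(F_G)=D^{2G-2}\sum_xd_x^{2-2G}\le D^{2G}$. Hence

$$0\le s_j\le2(G_0+j)\log D. \tag{B.6}$$

*Handlebodies.* Take $M$ to be a ball, so that $G_0=0$. Boundary connected sum defines an isometry $V(F_j)\otimes V(F_l)\to V(F_{j+l})$. It takes a product of normalized handlebody states to a normalized handlebody state.

The argument for (B.3) shows that $\rho_{j+l}$ is the average of the image of $\rho_j\otimes\rho_l$. By (B.2), $s_{j+l}\ge s_j+s_l$. Fekete's lemma and (B.6) then imply that $s_j/j$ has a finite limit. Consequently $s_{j+2k}-s_j=o(j)$, and (B.5) gives

$$\varepsilon_j\to0 . \tag{B.7}$$

*General $M$.* Let $N\ge4k$. For $j\ge N$, the denominator in (B.5) is at least $(G_0+N)/8k$. The increments are nonnegative, and their sum telescopes:

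$$\sum_{j=N}^{2N-1}(s_{j+2k}-s_j)\le4k(G_0+2N+2k)\log D\le10k(G_0+N)\log D .$$

Therefore

$$\sum_{j=N}^{2N-1}\varepsilon_j^2\le640\,k^2\log D, \tag{B.8}$$

independently of $M$. Together with (B.1), this proves (4.2).

### B.4 Convergence for individual geometries

Subtract a multiple of the empty network so that $\tau(L)=0$, and rescale again. Everything above holds for any unitary modular category, so we may apply it to the product of our category with itself.

In the product theory the state is $|M_f\rangle\otimes|M_f\rangle$, and the total quantum dimension is $D^2$. Placing $L$ in both factors gives the operator $O_L\otimes O_L$, on which $\tau$ takes the value $\tau(L)^2=0$. The error $\varepsilon_j$ of the product theory is thus

$$v_j=\mathbb E\Big[\langle O_L\rangle_{M^{(j)}_f}^2\Big],$$

which is the mean square error of the original theory.

For handlebodies, (B.7) gives $v_j\to0$. With (B.1), this proves (4.1). For general $M$, (B.8) and the Cauchy–Schwarz inequality give

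$$\frac1N\sum_{j=N}^{2N-1}v_j\le\Big(\frac{1280\,k^2\log D}{N}\Big)^{1/2},$$

which proves (4.3). ∎
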